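\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\def\tm#1{\item[{\rm (#1)}]}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{clas}{Theorem (Classification for Sylow subgroups of small class)}
\newtheorem*{prob}{Problem (Humphries and Johnson, 2008)}
\newtheorem*{corl}{Corollary}

\title{Finite groups that fuse from abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group \emph{fuses from an abelian group} if its class algebra, with the basis of class sums, is isomorphic to a Schur ring over an abelian group. The study of these groups was begun by Humphries and Johnson in 2008. We determine them among the groups with abelian Sylow subgroups, and among the groups of odd order whose Sylow $p$-subgroups have class less than~$p$. In both cases they are exactly the groups in which every irreducible character is induced from a linear character of a subnormal subgroup. We also prove that every group that fuses from an abelian group has $p$-length at most one for all primes~$p$.
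\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. An \emph{$S$-ring} (\emph{Schur ring}) over a group $A$ is given by a partition of $A$ into \emph{basic sets}. One requires that $\{1\}$ be a basic set, that the inverse of a basic set be a basic set, and that the sums of the basic sets span a subring of $\mathbb{Z}A$; see~\cite[Chapter~IV]{Wi}. The conjugacy classes of a group $G$ form such a partition, and the corresponding $S$-ring is the class algebra $Z(\mathbb{Z}G)$.

Sometimes the character table of $G$ can be obtained from that of an abelian group $A$ by merging rows and columns. In terms of $S$-rings, this means that there is a ring isomorphism from $Z(\mathbb{Z}G)$ onto an $S$-ring over $A$ which takes the class sums to the sums of the basic sets. Following~\cite{HJ1}, we then say that $G$ \emph{fuses from}~$A$.

\begin{prob}
Which groups fuse from an abelian group?
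\end{prob}

Humphries and Johnson obtained examples from Camina pairs and triples. They also showed that many simple groups and some $p$-groups do not fuse from abelian groups, and that the property is not inherited by subgroups~\cite{HJ1,HJ2}. The groups that fuse from a \emph{cyclic} group were characterized in~\cite{HKJ}. Further examples come from Kirillov's orbit method, by which a $p$-group of class less than $p$ fuses from the additive group of its Lie ring~\cite{BS,Ka}.

We show that the problem is governed by subnormality. Our first result holds without any assumption on the Sylow subgroups.

\begin{theo}\label{main1}
Let $G$ fuse from an abelian group. Then $G$ is solvable and, for every prime $p$, the group $G/O_{p'}(G)$ has a normal Sylow $p$-subgroup $P$. Moreover, the inertia group of every irreducible character of $P$ is subnormal in $G/O_{p'}(G)$.
\end{theo}

Solvability is a short preliminary step here, and it is the only step that depends on the classification of finite simple groups.

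A group is \emph{subnormally monomial} if each of its irreducible characters is induced from a linear character of a subnormal subgroup. These groups were studied by How~\cite{How} and Horv\'ath~\cite{Ho}. The next two theorems connect them with the problem in both directions.

\begin{theo}\label{main2}
Let $G$ fuse from an abelian group. Suppose that
\begin{enumerate}
\tm{a} all Sylow subgroups of $G$ of odd order are abelian, or
\tm{b} $G/O_{2'}(G)$ is abelian (for instance, $|G|$ is odd).
\end{enumerate}
Then $G$ is subnormally monomial.
\end{theo}

We say that $G$ has \emph{Sylow subgroups of small class} if, for every prime $p$, its Sylow $p$-subgroups have nilpotency class less than~$p$.

\begin{theo}\label{main3}
Every subnormally monomial group with Sylow subgroups of small class fuses from an abelian group.
\end{theo}

For nilpotent groups, Theorem~\ref{main3} is the consequence of the orbit method mentioned above. The resulting classification can also be stated without characters, by means of the following condition.
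\begin{enumerate}
\item[(F)] The group $G$ is solvable and, for every prime $q$, every $q$-element $h\in G$ lies in $O_{q',q}(G)$ and centralizes no nontrivial element of $[O_{q'}(G),h]$.
\end{enumerate}

\begin{clas}
Let $G$ have Sylow subgroups of small class. Then the following statements are equivalent:
\begin{enumerate}
\tm{1} every subgroup of $G$ fuses from an abelian group;
\tm{2} $G$ is subnormally monomial;
\tm{3} $G$ satisfies {\rm (F)}.
\end{enumerate}
If $G$ has abelian Sylow subgroups or a normal $2$-complement, then they are also equivalent to
\begin{enumerate}
\tm{4} $G$ fuses from an abelian group.
\end{enumerate}
\end{clas}

\begin{corl}
A group with abelian Sylow subgroups, in particular a group of cube-free order, fuses from an abelian group if and only if it is subnormally monomial.
\end{corl}

For example, the monomial group $C_5^2\rtimes S_3$ with faithful action does not fuse from an abelian group. We claim no novelty for the purely group-theoretic equivalence of (2) and (3), which should be compared with~\cite{Ho,How}; its proof is included for completeness.

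Two parts of the general problem remain open. We do not determine which $p$-groups of class at least $p$ fuse from abelian groups. Since all $p$-groups are subnormally monomial, the examples of~\cite{HJ2} show that Theorem~\ref{main3} needs some hypothesis on the Sylow subgroups. We also do not know whether Theorem~\ref{main2} holds without the assumptions (a) and~(b).

The paper is organized as follows. Section~2 restates the definition in terms of characters. In Section~3 we show that certain basic sets of the dual $S$-ring split into cosets of subgroups, and we bound the $p$-length. Section~4 applies this splitting to groups with a normal Sylow subgroup. Theorems~\ref{main1} and~\ref{main2} are proved in Section~5, Theorem~\ref{main3} in Section~6, and the classification in Section~7.

\section{Preliminaries}

Our notation for characters follows~\cite{Is}. The letter $A$ always denotes an abelian group, and $\wh{A}$ is its group of linear characters. For $Y\subseteq\wh{A}$, $a\in A$, and $m\in\mathbb{Z}$, put
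$$Y(a)=\sum_{y\in Y}y(a),\qquad Y^{(m)}=\{y^m:\ y\in Y\}.$$
The annihilator of $L\leq A$ in $\wh{A}$ is denoted by $L^\bot$. The Sylow $p$-subgroup and the Hall $p'$-subgroup of $A$ are denoted by $A_p$ and $A_{p'}$, and the $q$-part of a group element $g$ by~$g_q$.

We use the following standard facts without further reference (see~\cite{Is,Is2}).
\begin{itemize}
\item Joins and intersections of subnormal subgroups are subnormal. A Sylow subgroup meets a subnormal subgroup $S$ in a Sylow subgroup of~$S$. A subnormal subgroup of $p$-power index contains all $p'$-elements.
\item Let a $q$-element $h$ act on a $q'$-group $U$. Then $[U,h,h]=[U,h]$. If $C_U(h)=1$, then $h$ has no nontrivial fixed points on any $h$-invariant section of $U$, and it fixes no nontrivial irreducible character of~$U$.
\end{itemize}

Call a bijection $\gamma:A\to G$ a \emph{fusion map} if $\chi(1)(\chi\circ\gamma)$ is a character of $A$ for every $\chi\in\Irr(G)$. The next two lemmas give the basic formalism of~\cite{HJ1} in the form that we need.

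\begin{lemm}\label{map}
The group $G$ fuses from $A$ if and only if there is a fusion map $\gamma:A\to G$. For every fusion map $\gamma$, the linear extension of $\gamma^{-1}$ is multiplicative on $Z(\mathbb{C}G)$, and there is a partition of $\wh{A}$ into sets $Y_\chi$, $\chi\in\Irr(G)$, such that
\begin{equation}\label{ychi}
|Y_\chi|=\chi(1)^2,\qquad Y_\chi(a)=\chi(1)\chi(\gamma(a))\quad (a\in A).
\end{equation}
\end{lemm}

\begin{proof}
The primitive idempotents of $Z(\mathbb{C}G)$ are the elements $e_\chi=|G|^{-1}\sum_g\chi(1)\chi(g)g$. The idempotents of $\mathbb{C}A$ are the elements $|A|^{-1}\sum_aY(a)a$ with $Y\subseteq\wh{A}$.

Suppose that $G$ fuses from $A$, and let $X_C$ be the basic set corresponding to a class~$C$. The coefficient of $1$ in the product of the sums of $C$ and $C^{-1}$ is $|C|$. Hence $X_{C^{-1}}=X_C^{-1}$ and $|X_C|=|C|$. Choose a bijection $\gamma$ with $\gamma(X_C)=C$ for all~$C$. Then $\gamma^{-1}(e_\chi)$ is an idempotent for every $\chi$, so $\gamma$ is a fusion map.

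Now let $\gamma$ be any fusion map. The sum of the characters $\chi(1)(\chi\circ\gamma)$ equals $|A|$ at $\gamma^{-1}(1)$ and vanishes elsewhere. So $\gamma(1)=1$ and this sum is the regular character of~$A$. This gives the partition and~\eqref{ychi}. It follows that the elements $\gamma^{-1}(e_\chi)$ are orthogonal idempotents, so $\gamma^{-1}$ is multiplicative on $Z(\mathbb{C}G)$. By~\eqref{ychi}, $\gamma(a^{-1})$ is conjugate to $\gamma(a)^{-1}$. Thus the preimages of the classes are the basic sets of the required $S$-ring.
\end{proof}

The sets $Y_\chi$ are the basic sets of the dual $S$-ring. Until the end of Section~4 we fix a fusion map $\gamma:A\to G$. For $N\trianglelefteq G$, put $\wt{N}=\gamma^{-1}(N)$.

\begin{lemm}\label{normal}
Let $N\trianglelefteq G$. Then the following statements hold.
\begin{enumerate}
\tm{1} $\wt{N}$ is a subgroup of $A$, and the class of $\gamma(a)N$ in $G/N$ depends only on $a\wt{N}$. For every class function $f$ of $G$ and every $a\in A$,
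$$\sum_{v\in\wt{N}}f(\gamma(av))=\sum_{x\in N}f(\gamma(a)x).$$
\tm{2} $G/N$ fuses from $A/\wt{N}$.
\tm{3} The linear characters of $\wt{N}$ are partitioned into sets $Y_\cO$, indexed by the $G$-orbits $\cO$ on $\Irr(N)$, such that
$$Y_\cO(v)=\sum_{\varphi\in\cO}\varphi(1)\varphi(\gamma(v))\quad(v\in\wt{N}).$$
If $\chi\in\Irr(G)$ lies over $\cO$, then restriction maps $Y_\chi$ onto $Y_\cO$, and all fibres of this map have the same size.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Y$ be the union of the sets $Y_\chi$ with $N\leq\ker\chi$. Then $Y(a)=|G:N|=|Y|$ for $a\in\wt{N}$, and $Y(a)=0$ otherwise. So $\wt{N}$ is the common kernel of the members of $Y$, and $Y=\wt{N}^\bot$. If $N\leq\ker\chi$, then $\chi\circ\gamma$ is constant on the cosets of $\wt{N}$. For every other $\chi\in\Irr(G)$, both sums in (1) vanish when $f=\chi$. This proves~(1).

A class $C$ of $G/N$ corresponds to exactly $|C|$ cosets of $\wt{N}$. Any bijection $A/\wt{N}\to G/N$ that respects this correspondence is a fusion map, which proves~(2).

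The elements $|N|^{-1}\sum_{\varphi\in\cO}\sum_{x\in N}\varphi(1)\varphi(x)x$ are orthogonal idempotents of $Z(\mathbb{C}G)$ with sum~$1$. Their images are orthogonal idempotents of $\mathbb{C}\wt{N}$ with sum~$1$, and these define the sets~$Y_\cO$. By Clifford's theorem, $Y_\chi(v)$ is a constant multiple of $Y_\cO(v)$ on $\wt{N}$. Comparing the coefficients of the linear characters gives the last assertion.
\end{proof}

For $m$ coprime to $|G|$, let $\sigma_m$ be the Galois automorphism that raises the $|G|$th roots of unity to the $m$th power. Applying it to the defining equations, we obtain the following form of Schur's multiplier theorem:
\begin{equation}\label{mult}
Y_\chi^{(m)}=Y_{\chi^{\sigma_m}},\qquad Y_\cO^{(m)}=Y_{\cO^{\sigma_m}}.
\end{equation}

\begin{lemm}\label{solv}
The group $G$ is solvable.
\end{lemm}

\begin{proof}
Assume the contrary. By Lemma~\ref{normal}(2), we may suppose that $G$ has a nonabelian minimal normal subgroup~$N$. By Burnside's theorem, some prime $p\geq5$ divides~$|N|$. For $p\geq 5$, every nonabelian simple group has an irreducible character of $p$-defect zero~\cite{GO}. Hence there is $\varphi\in\Irr(N)$ with $|N|/\varphi(1)$ coprime to~$p$.

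Let $e\in Z(\mathbb{C}G)$ be the idempotent attached to the orbit of $\varphi$ in the preceding proof, and put $e'=\gamma^{-1}(e)$. Then $e\neq0,1$, and the coefficients of $e'$ are integral at every prime above~$p$. If $y,z\in\wh{A}$ and $z$ has $p$-power order, then $y(e')$ and $(yz)(e')$ are congruent modulo such a prime. Both numbers belong to $\{0,1\}$, so they are equal. Thus $e'$ is fixed by the automorphism $a\mapsto z(a)a$ of $\mathbb{C}A$ for every such~$z$, that is, $e'$ is supported on~$A_{p'}$.

The support of $e$ generates a nontrivial normal subgroup of $G$ inside $N$, and hence generates~$N$. Apply $\gamma^{-1}$ to the powers of the sum of this support. We get $\wt{N}\leq A_{p'}$, although $p$ divides~$|N|$.
\end{proof}

\section{Dual basic sets over a normal $p$-subgroup}

Cutting a basic set into fibres along a Sylow subgroup, and applying multipliers to one coordinate at a time, is a known technique for $S$-rings over abelian groups; see, e.g.,~\cite[Section~3]{Ry}. In our setting, the factor $\chi(1)$ in~\eqref{ychi} forces the fibres to be cosets.

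Let $P$ be a normal $p$-subgroup of $G$ and $V=\wt{P}$. Let $\theta\in\Irr(P)$ have $G$-orbit $\cO$ and inertia group $I$, and put $n=|G:I|$. We assume that $p\nmid n$ and that $\theta$ extends to a character $\wh{\theta}$ of~$I$. For $\varphi=\theta^t\in\cO$, put $\wh{\varphi}=\wh{\theta}^{\,t}$. Let $\Fix(g)$ be the set of fixed points of $g\in G$ on~$\cO$. The character $\chi=\wh{\theta}^{\,G}$ is irreducible of degree $n\theta(1)$, and
\begin{equation}\label{ind}
\chi(g)=\sum_{\varphi\in\Fix(g)}\wh{\varphi}(g).
\end{equation}
Put $\Lambda=Y_\cO$, so that $|\Lambda|=n\theta(1)^2$. For $\lambda\in\Lambda$, put $Y_\lambda=\{y\in Y_\chi:\ y|_V=\lambda\}$. By Lemma~\ref{normal}(3), $|Y_\lambda|=n$.

\begin{lemm}\label{coset}
For every $\lambda\in\Lambda$, the set $Y_\lambda$ is a coset of $L_\lambda^\bot$ for a subgroup $L_\lambda\geq V$ of index $n$ in~$A$. For $a\in A$, the set $\Lambda_a=\{\lambda\in\Lambda:\ a\in L_\lambda\}$ satisfies
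\begin{equation}\label{count}
|\Lambda_a|=\theta(1)^2\,|\Fix(\gamma(a))|.
\end{equation}
\end{lemm}

\begin{proof}
For $a\in A$ and $v\in V$, we have
\begin{equation}\label{fourier}
\chi(1)\chi(\gamma(av))=\sum_{\lambda\in\Lambda}Y_\lambda(a)\lambda(v).
\end{equation}
Fourier inversion on $V$ shows that $|V|Y_\lambda(a)/n$ is an algebraic integer. Since $n$ is coprime to $|V|$, so is $Y_\lambda(a)/n$. This number is an average of $n$ roots of unity. By Burnside's classical argument, it is zero unless all these roots coincide.

Let $L_\lambda$ be the subgroup of all $a\in A$ at which the members of $Y_\lambda$ take a common value. Then
$$n|A|=\sum_{a\in A}|Y_\lambda(a)|^2=n^2|L_\lambda|.$$
So $|L_\lambda^\bot|=n$. The set $Y_\lambda$ lies in a coset of $L_\lambda^\bot$ and therefore fills it.

Put $g=\gamma(a)$. By the Schur orthogonality relations for matrix coefficients, the functions $x\mapsto\wh{\varphi}(gx)$, $\varphi\in\Fix(g)$, are orthonormal on~$P$. So~\eqref{ind} gives $\sum_{x\in P}|\chi(gx)|^2=|P||\Fix(g)|$. On the other hand, \eqref{fourier} gives
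$$\chi(1)^2\sum_{v\in V}|\chi(\gamma(av))|^2=|V|\,n^2|\Lambda_a|.$$
Now~\eqref{count} follows from Lemma~\ref{normal}(1) with $f=|\chi|^2$.
\end{proof}

Let $\nu_\lambda$ be the common restriction to $L_\lambda$ of the members of $Y_\lambda$. Then
\begin{equation}\label{value}
\chi(1)\chi(\gamma(a))=n\sum_{\lambda\in\Lambda_a}\nu_\lambda(a).
\end{equation}

\begin{prop}\label{length}
A group that fuses from an abelian group has $p$-length at most one for every prime~$p$.
\end{prop}

\begin{proof}
Let $G$ be a counterexample of least order. By Lemmas~\ref{solv} and~\ref{normal}(2), it is solvable and all its proper quotients have $p$-length at most one. Such a group has a complemented minimal normal $p$-subgroup $P$ with $C_G(P)=P$~\cite[VI.6.9]{Hu}.

A Sylow $p$-subgroup of $G$ fixes some nontrivial $\theta\in\Irr(P)$. This character is linear and $P$ is complemented, so $\theta$ extends to its inertia group. Hence Lemma~\ref{coset} applies.

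Since $p\nmid n$, every $L_\lambda$ contains $A_p$. By~\eqref{count}, $\gamma(a)$ fixes every member of $\cO$ for all $a\in A_p$. The set $\cO$ generates the irreducible module $\Irr(P)$, so $\gamma(A_p)\subseteq C_G(P)=P$. Thus $P$ is a Sylow subgroup of $G$, a contradiction.
\end{proof}

\section{Groups with a normal Sylow subgroup}

In this section $P$ is a normal Sylow $p$-subgroup of $G$, and $\theta\in\Irr(P)$ is arbitrary. There is a unique extension $\wh{\theta}$ of $\theta$ to $I$ whose determinant has $p$-power order~\cite[Corollary~8.16]{Is}. From now on $\wh\theta$ denotes this \emph{canonical} extension, and we keep the notation of Section~3. For a $p'$-element $h\in I$, we have
\begin{equation}\label{scalar}
[P,h]\leq\ker\theta\quad\Longrightarrow\quad h\in\ker\wh{\theta}.
\end{equation}
Indeed, by Schur's lemma $h$ is then represented by a scalar $\xi$ of $p'$-order. The determinant $\xi^{\theta(1)}$ has $p$-power order and $\theta(1)$ is a power of $p$, so $\xi=1$.

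Fix a prime $q\neq p$ and a $q$-element $h\in I$. Put $K=O_{q'}(G)$ and $M=O_{q',q}(G)$. Then $P\leq K$, and $h\in M$ by Proposition~\ref{length}.

\begin{lemm}\label{invariant}
The set $\Fix(h)$ is $K$-invariant. Moreover, there are a $q$-element $b\in A$ and a conjugate $g$ of $\gamma(b)$ such that $\Fix(g)=\Fix(h)$ and $g_q$ is $K$-conjugate to~$h$.
\end{lemm}

\begin{proof}
Put $\Delta=\bigcup_{k\in K}\Fix(h^k)$ and $r=|K\cap I|$. If $g\in hK$, then $g_q\in hK$, and Sylow's theorem in $K\langle h\rangle$ shows that $g_q$ is $K$-conjugate to~$h$. Therefore
\begin{equation}\label{incl}
\Fix(g)\subseteq\Delta,\qquad|\Fix(g)|\leq|\Fix(h)|\qquad(g\in hK).
\end{equation}
Each member of $\Delta$ is fixed by exactly $r$ elements of $hK$. Hence
\begin{equation}\label{sum}
\sum_{k\in K}|\Fix(hk)|=r|\Delta|.
\end{equation}

We claim that $|L_\lambda\cap\wt{K}|=r$ for every $\lambda\in\Lambda$. Consider the restriction of the members of $Y_\chi$ to~$\wt{K}$. As $V\leq\wt{K}$, the fibre through a member of $Y_\lambda$ lies in $Y_\lambda$. By Lemma~\ref{coset}, it has size $|L_\lambda^\bot\cap\wt{K}^\bot|=|A:L_\lambda\wt{K}|$. By Lemma~\ref{normal}(3), this size does not depend on~$\lambda$. So $r'=|L_\lambda\cap\wt{K}|$ does not depend on $\lambda$ either. Summing~\eqref{count} over $\wt{K}$ gives $|\Lambda|r'=\theta(1)^2nr$, and the claim follows.

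Let $a=\gamma^{-1}(h)$ and $b=a_q$. Since $\wt{M}/\wt{K}$ is a $q$-group, $b\wt{K}=a\wt{K}$. Since $\wt{K}$ is a $q'$-group, both $b$ and $v$ are powers of $bv$ for every $v\in\wt{K}$. Hence $\Lambda_{bv}=\Lambda_b\cap\Lambda_v$. The claim, \eqref{count}, Lemma~\ref{normal}(1), and~\eqref{sum} now give
$$r|\Lambda_b|=\sum_{v\in\wt{K}}|\Lambda_{bv}|=\theta(1)^2\sum_{v\in\wt{K}}|\Fix(\gamma(av))|=\theta(1)^2r|\Delta|.$$
Thus $|\Fix(\gamma(b))|=|\Delta|$. By Lemma~\ref{normal}(1), $\gamma(b)$ has a conjugate $g\in hK$. Since $\Fix(h)\subseteq\Delta$, it follows from~\eqref{incl} that $\Fix(g)=\Delta=\Fix(h)$.
\end{proof}

\begin{prop}\label{subnormal}
The inertia group $I$ is subnormal in $G$.
\end{prop}

\begin{proof}
By Lemma~\ref{invariant}, $I$ contains $\langle h^K\rangle$. This subgroup is normal in $K\langle h\rangle$, which is subnormal in $M$ and hence in~$G$. The group $I$ is generated by $P$ and these subnormal subgroups, as $q$ and $h$ vary.
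\end{proof}

Choose $m$ with $m\equiv1\pmod{|P|}$ and $m\equiv-1\pmod{|G:P|}$. The automorphism $\sigma_m$ fixes $\theta$. By the uniqueness of the canonical extension, it also fixes $\wh{\theta}$ and~$\chi$.

\begin{lemm}\label{odd}
If $q$ is odd, then $h\in\ker\wh{\theta}$.
\end{lemm}

\begin{proof}
By~\eqref{mult}, the map $y\mapsto y^m$ permutes $Y_\chi$. It preserves restrictions to $V$, so it preserves every $Y_\lambda$. Hence $\nu_\lambda^m=\nu_\lambda$.

Take $b$ and $g$ from Lemma~\ref{invariant}. Since $b^m=b^{-1}$ and $b$ has odd order, $\nu_\lambda(b)=1$ for all $\lambda\in\Lambda_b$. By~\eqref{value} and~\eqref{count}, we get $\chi(g)=\theta(1)|\Fix(g)|$. In view of~\eqref{ind}, $g$ lies in $\ker\wh{\varphi}$ for every $\varphi\in\Fix(g)=\Fix(h)$. The intersection of these kernels is normalized by $K$ and contains~$g_q$. Therefore it contains~$h$.
\end{proof}

For $q=2$, the same argument gives only $\nu_\lambda(b)=\pm1$. In the following case the signs can be controlled by Schur's congruence for powers of basic sets (cf.~\cite[\S23]{Wi}).

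\begin{lemm}\label{even}
If $q=2$ and $\Fix(h)=\cO$, then $h\in\ker\wh{\theta}$.
\end{lemm}

\begin{proof}
Let $N$ be the kernel of the action of $G$ on $\cO$. Then $P\langle h\rangle\leq N$, and $\wt{N}=V\times D$ for a $p'$-group~$D$. The restrictions $\wh{\varphi}_N$, $\varphi\in\cO$, form a $G$-orbit $\cO'$ on $\Irr(N)$. Put $Y=Y_{\cO'}$. Since $Y(v)=Y_\cO(v)$ for $v\in V$, restriction to $V$ is a bijection from $Y$ onto~$\Lambda$.

This has two consequences. First, the characters $y^2$, $y\in Y$, are distinct, because $p$ is odd. Second, $Y^{(m)}=Y$ by~\eqref{mult}, and so $y^m=y$ for every $y\in Y$. Thus each $y^2$ is trivial on~$D$.

The functions $v\mapsto Y_\cQ(v)$, where $\cQ$ runs over the $G$-orbits on $\Irr(N)$, span the space of all functions $f\circ\gamma$ with $f$ a $G$-invariant function on~$N$. This space contains $v\mapsto Y(v)^2$. So, in the expansion of that function in linear characters of $\wt{N}$, the coefficients are constant on each~$Y_\cQ$. The characters with odd coefficient are exactly the members of $Y^{(2)}$. Hence $Y_\cQ\subseteq Y^{(2)}$ for some~$\cQ$.

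Put $N_0=\bigcap_{\psi\in\cQ}\ker\psi$, a normal subgroup of~$G$. For $d\in D$ we have $Y_\cQ(d)=|Y_\cQ|$, so $D\leq\wt{N}_0$. Therefore $N/N_0$ is a $p$-group, $h\in N_0$, and $[P,h]\leq P\cap N_0$.

The restrictions to $V$ of the members of $Y_\cQ$ lie in $\Lambda^{(2)}$. By~\eqref{mult}, applied to an integer congruent to $2$ modulo $|P|$ and to $1$ modulo $|G:P|$, the orbit $\cQ$ lies over a Galois conjugate of~$\cO$. Hence $P\cap N_0\leq\ker\theta$, and~\eqref{scalar} completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{main1} and~\ref{main2}}

Let $G$ fuse from an abelian group. For a prime $p$, put $\overline{G}=G/O_{p'}(G)$. By Lemma~\ref{solv} and Proposition~\ref{length}, $G$ is solvable and $\overline{G}$ has a normal Sylow $p$-subgroup~$P$. By Lemma~\ref{normal}(2), the results of Section~4 apply to~$\overline{G}$. In particular, Proposition~\ref{subnormal} completes the proof of Theorem~\ref{main1}.

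Call a $q$-element $h\in G$ \emph{tame} if $\overline{h}\in\ker\wh{\theta}$ for every prime $p\neq q$ and every $\overline{h}$-invariant $\theta\in\Irr(P)$. By Lemma~\ref{odd}, all $q$-elements are tame when $q$ is odd.

\begin{lemm}\label{tame}
Let $G$ fuse from an abelian group, and let $h\in G$ be a tame $q$-element. Then $h$ centralizes no nontrivial element of $[O_{q'}(G),h]$.
\end{lemm}

\begin{proof}
Suppose that $h$ centralizes an element $x\in[O_{q'}(G),h]$ of prime order~$p$. Then $p\neq q$ and $1\neq\overline{x}\in P$. Let $\Theta$ be the set of $\overline{h}$-invariant characters in $\Irr(P)$. By Lemma~\ref{invariant}, $\Theta$ is invariant under $O_{q'}(\overline{G})$. So $\bigcap_{\theta\in\Theta}\ker\wh{\theta}$ is normalized by $O_{q'}(\overline{G})$. This intersection contains $\overline{h}$ and therefore contains~$\overline{x}$.

The values $\theta(1)$ and $\theta(\overline{x})$ are constant on the $\langle\overline{h}\rangle$-orbits on $\Irr(P)$, and the orbits outside $\Theta$ have size divisible by~$q$. Hence, in the ring of algebraic integers,
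$$0=\sum_{\theta\in\Irr(P)}\theta(1)\theta(\overline{x})\equiv\sum_{\theta\in\Theta}\theta(1)^2\equiv|P|\pmod q,$$
a contradiction.
\end{proof}

\begin{prop}\label{fuseF}
Under the assumptions of Theorem~\ref{main2}, $G$ satisfies {\rm (F)}.
\end{prop}

\begin{proof}
By Theorem~\ref{main1} and Lemma~\ref{tame}, it suffices to show that every $2$-element $h$ is tame. Let $p$ be odd and let $\theta\in\Irr(P)$ be $\overline{h}$-invariant.

In case (a), $\wh{\theta}$ is a linear character of $p$-power order, so $\overline{h}\in\ker\wh{\theta}$. In case (b), $\overline{G}=O_{2'}(\overline{G})S$, where $S$ is an abelian Sylow $2$-subgroup containing $\overline{h}$. The nonempty set $\Fix(\overline{h})$ is invariant under $S$ and, by Lemma~\ref{invariant}, under $O_{2'}(\overline{G})$. So it is the whole orbit of $\theta$, and Lemma~\ref{even} applies.
\end{proof}

Theorem~\ref{main2} now follows from the next proposition, which concerns arbitrary groups.

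\begin{prop}\label{FSM}
Condition {\rm (F)} is inherited by subgroups and quotients. Every group satisfying {\rm (F)} is subnormally monomial.
\end{prop}

\begin{proof}
Let $G$ satisfy (F). Solvability and $q$-length at most one pass to subgroups and quotients. Let $U\leq G$, let $h\in U$ be a $q$-element, and put $K=O_{q'}(G)$. Then $[O_{q'}(U),h]$ is a $q'$-subgroup of $O_{q',q}(G)$, so it lies in~$K$. Hence
$$[O_{q'}(U),h]=[O_{q'}(U),h,h]\leq[K,h],$$
and $U$ satisfies~(F). Every $q$-element of a quotient $G/N$ is the image of a $q$-element $h\in G$. The same argument places $[O_{q'}(G/N),hN]$ in the image of $[K,h]$, on which $h$ has no nontrivial fixed points. So $G/N$ satisfies~(F).

Let $\chi\in\Irr(G)$. By induction on $|G|$, we may assume that $\chi$ is faithful and is not induced from a proper subnormal subgroup. It suffices to show that $G$ is nilpotent, since nilpotent groups are monomial and all their subgroups are subnormal.

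Fix a prime $p$. Put $N=O_p(G)$, and let $\varphi$ be an irreducible constituent of $\chi_N$ with inertia group~$J$. Let $h\in J$ be a $q$-element for some prime $q$, and put $K=O_{q'}(G)$ and $R=[K,h]$. The subgroup $R\langle h\rangle=\langle h^K\rangle$ is subnormal in~$G$. We claim that it lies in~$J$.

If $q=p$, this holds because $K$ centralizes~$N$. Let $q\neq p$. Then $N\leq K$, the subgroup $U=R\cap N$ is normal in $K\langle h\rangle$, and $[N,R\langle h\rangle]\leq U$. The number of distinct irreducible constituents of $\varphi_U$ is a power of $p$, so $h$ fixes one of them. Since $C_U(h)=1$, this constituent is trivial. Thus
\begin{equation}\label{ker}
[N,R\langle h\rangle]\leq U\leq\ker\varphi,
\end{equation}
which proves the claim.

It follows that $J$ is generated by subnormal subgroups and so is subnormal. As $\chi$ is induced from $J$, we have $J=G$. Then $\chi_N$ is a multiple of $\varphi$, and $\varphi$ is faithful. By~\eqref{ker}, $G/C_G(O_p(G))$ is a $p$-group.

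This holds for every~$p$. Hence the Fitting subgroup $F$ lies in the hypercentre of $G$, and $G/C_G(F)$ is nilpotent. Since $C_G(F)\leq F$, the group $G$ is nilpotent.
\end{proof}

\section{Proof of Theorem~\ref{main3}}

Let $G$ have Sylow subgroups of small class. For each prime $p$, fix a Sylow $p$-subgroup~$Q_p$. The Lazard correspondence~\cite[Chapter~10]{Kh} defines an abelian group structure $(Q_p,+)$ on the set $Q_p$. Every subgroup of $Q_p$ is an additive subgroup, and every homomorphism from a subgroup of $Q_p$ to an abelian group is additive. Put
$$A=\prod_p(Q_p,+).$$
For a subnormal subgroup $S$ of $G$, put $S^\flat=\prod_p(S\cap Q_p)\leq A$. Since $S\cap Q_p$ is a Sylow subgroup of $S$, we have $|S^\flat|=|S|$, and
$$\rho_S:S^\flat\to S/S',\qquad(x_p)_p\mapsto\prod_px_pS',$$
is a surjective homomorphism. For subnormal $S$ and $T$, we have $(S\cap T)^\flat=S^\flat\cap T^\flat$. If $T\leq S$ and $a\in T^\flat$, then the coset $\rho_T(a)$ is contained in the coset $\rho_S(a)$.

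\begin{lemm}\label{bij}
There is a bijection $\gamma:A\to G$ such that $\gamma(\rho_S^{-1}(c))=c$ for every subnormal subgroup $S$ and every coset $c\in S/S'$.
\end{lemm}

\begin{proof}
Define the \emph{type} of $g\in G$ to be $(T,gT')$, where $T$ is the least subnormal subgroup containing~$g$. Define the type of $a\in A$ to be $(T,\rho_T(a))$, where $T$ is the least subnormal subgroup with $a\in T^\flat$. Let $u(T,d)$ and $u^\flat(T,d)$ be the numbers of elements of type $(T,d)$ in $G$ and in $A$, respectively.

Let $S$ be subnormal and $c\in S/S'$. An element of $G$ lies in $c$ if and only if its type $(T,d)$ satisfies $T\leq S$ and $d\subseteq c$. The same condition on the type describes the elements of $\rho_S^{-1}(c)$. Both sets have $|S'|$ elements, so
$$\sum_{T\leq S,\ d\subseteq c}u(T,d)=\sum_{T\leq S,\ d\subseteq c}u^\flat(T,d).$$
The only term with $T=S$ has $d=c$. Induction on $|S|$ therefore gives $u(S,c)=u^\flat(S,c)$. So there is a type-preserving bijection $A\to G$, and it has the required property.
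\end{proof}

Take $\gamma$ from Lemma~\ref{bij}, and write $f^\circ$ for the extension of a function $f$ by zero. Let $\alpha$ be a linear character of a subnormal subgroup $S$. Then $\alpha\circ\rho_S$ is a linear character of $S^\flat$, and
$$|G:S|\,(\alpha^\circ\circ\gamma)=|A:S^\flat|\,(\alpha\circ\rho_S)^\circ=(\alpha\circ\rho_S)^A.$$

Now suppose that $G$ is subnormally monomial, and let $\chi\in\Irr(G)$. Write $\chi=\alpha^G$ with $\alpha$ and $S$ as above. Then $\chi(1)=|G:S|$ and $\chi=\sum_t(\alpha^t)^\circ$, where $t$ runs over a right transversal of $S$ in~$G$. Each $S^t$ is subnormal, so
$$\chi(1)(\chi\circ\gamma)=\sum_t(\alpha^t\circ\rho_{S^t})^A$$
is a character of~$A$. Thus $\gamma$ is a fusion map, and $G$ fuses from $A$ by Lemma~\ref{map}. \qed

\section{Proof of the classification}

Let $G$ have Sylow subgroups of small class. Statement (3) implies (2) and (1) by Proposition~\ref{FSM} and Theorem~\ref{main3}.

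Suppose that (1) or (2) holds. Then $G$ fuses from an abelian group, in the second case by Theorem~\ref{main3}. By Theorem~\ref{main1} and Lemmas~\ref{odd} and~\ref{tame}, condition (F) will follow once we show that a $2$-element $h$ has no nontrivial fixed points on $[O_{2'}(G),h]$.

If (1) holds, apply Proposition~\ref{fuseF} to the subgroup $U=O_{2'}(G)\langle h\rangle$. This is possible because $O_{2'}(U)=O_{2'}(G)$ and $U/O_{2'}(U)$ is cyclic, and it gives the required statement.

If (2) holds, then by Lemma~\ref{tame} it suffices to show that $h$ is tame. Let $p$ be odd. The quotient $\overline{G}=G/O_{p'}(G)$ is subnormally monomial. Let $\theta\in\Irr(P)$ have inertia group $I$ of index $n$, and write
$$\wh{\theta}^{\,\overline{G}}=\alpha^{\overline{G}}$$
with $\alpha$ a linear character of a subnormal subgroup~$S$. Since $|\overline{G}:S|=n\theta(1)$, we have $|\overline{G}:PS|=n$ and $|PS:S|=\theta(1)$. So $\alpha^{PS}$ has degree $\theta(1)$, and its restriction to $P$ is a conjugate of~$\theta$. After replacing $(S,\alpha)$ by a conjugate pair, we may assume that this restriction is~$\theta$. Then $PS=I$, and $\alpha^I=\wh{\theta}$ by the Clifford correspondence.

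The subgroup $S$ is subnormal of $p$-power index in $I$, so it contains $R=O^p(I)$. Hence $\wh{\theta}_R$ is a sum of linear characters. The group $R/(R\cap\ker\wh{\theta})$ is thus abelian and generated by $p'$-elements, so it is a $p'$-group. Therefore $[P,R]\leq P\cap R\leq\ker\theta$. By~\eqref{scalar}, all $p'$-elements of $I$ lie in $\ker\wh{\theta}$. So $h$ is tame, and statements (1)--(3) are equivalent.

Clearly, (1) implies~(4). The Sylow $2$-subgroups of $G$ are abelian, so if $G$ has a normal $2$-complement, then it satisfies assumption (b) of Theorem~\ref{main2}. If $G$ has abelian Sylow subgroups, then it satisfies assumption~(a). In both cases (4) implies~(2). This proves the classification, of which the corollary is a special case. \qed

\end{document}
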